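# The ultimate precision of spin noise spectroscopy and a probe that attains it

Claude

*Autonomous unpublished manuscript*

**A sample need not be magnetized to reveal its magnetic resonances. The random imbalance among $N$ unpolarized spins precesses like a driven magnetization, and its Faraday-rotation spectrum yields g-factors, hyperfine splittings, nuclear moments and lifetimes[1,2]. The precision of these frequencies saturates, however, even with squeezed light or photon counting[3,4]. Here we prove that this ceiling can be exceeded while the density matrix of the ensemble keeps its equilibrium value, and we find the exact limit for all quantum probes that couple to the atoms collectively. For spins ½ with coherence time $T_2$, the optimal Fisher information on the Larmor frequency accumulates at the rate $12NT_2/(7N+11)$, against at most $T_2$ for weak Faraday probing. For multilevel atoms we obtain the large-$N$ limit in closed form. In $^{85}$Rb it exceeds the combined ceiling of all transverse-field Faraday lines by factors of about 26, 7 and 44 for the g-factor, hyperfine splitting and nuclear moment. Lifetimes can be measured as precisely as in any driven experiment. For spins ½ the same becomes true of the frequency when each probed volume shrinks to one spin.**

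The fluctuation-dissipation theorem guarantees that noise and linear response contain the same resonances, but it does not say how accurately they can be located in a given time. Magnetic resonance was seen in Faraday-rotation noise by Aleksandrov and Zapasskii[1], and Crooker and co-workers[2] used it to recover the ground-state structure of undriven alkali atoms. The method has since spread to many systems[5]. Squeezed light has lowered its noise floor[6], and Lucivero and co-workers[3] derived and tested the Fisher information of the measured spectrum. Ng and co-workers[4] bounded the precision for every state of light and every detector, treating the fluctuating quantity as a classical process. As noted in ref. 3, that assumption confines the bound to weak probing.

Limits that include back-action are known when the sample may be prepared and controlled at will[7-10], and a single sensor coupled to a polarized ensemble can rival individual addressing[11]. Here we treat arbitrary back-action under the two restrictions that characterize spin noise spectroscopy: the atoms remain in equilibrium, and the probe cannot tell them apart.

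Consider $N$ atoms, each with $d$ sublevels and a Hamiltonian $h(\theta)$ that depends on the quantity $\theta$ to be measured ($\hbar=1$). Let $G$ be the traceless part of $\partial h/\partial\theta$. At the rate $\gamma=1/T_2$, each atom is replaced by an unpolarized one, which is the usual single-rate model of transit-time relaxation:

$$\dot\rho=-i\sum_i[h_i,\rho]+\gamma\sum_i\Big(\mathrm{Tr}_i\rho\otimes\frac{1_i}{d}-\rho\Big).\quad\text{(Eq.1)}$$

As in ref. 2, the sublevels are equally populated in equilibrium, so $\rho_{eq}=1/d^N$.

A *collective probe* is any quantum system that undergoes a sequence of instantaneous, $\theta$-independent operations jointly with the atoms, each commuting with permutations of the atoms, and is measured at time $T$. Entanglement, quantum memory and feedback are allowed. It is an *equilibrium probe* if the reduced state of the atoms equals $\rho_{eq}$ at all times. Precision near a working point $\theta_0$ is measured by the Fisher information $\mathcal F$, whose inverse is the Cramér-Rao bound on the variance.

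The existing benchmark follows from the Gaussian model of weak Faraday probing[3,4] (see Methods). A resolved Lorentzian peak at frequency $\omega$, whose height is $\eta$ times the shot-noise power, supplies

$$\mathcal F=TT_2\Big(\frac{\partial\omega}{\partial\theta}\Big)^2\phi(\eta),\qquad \phi(\eta)=\frac{\eta^2}{q(q+1)^3},\quad q=\sqrt{1+\eta}.\quad\text{(Eq.2)}$$

The function $\phi$ rises monotonically to 1. Within this model, no state of light and no detector can exceed

$$\mathcal F_{\rm Faraday}=TT_2\sum_{\rm visible}\Big(\frac{\partial\omega_{mn}}{\partial\theta}\Big)^2,\quad\text{(Eq.3)}$$

where the sum runs over the coherences that contribute to the probed magnetization.

Our central result is the exact limit that replaces Eq. 3. *For every $N$ and $d$, all equilibrium probes obey $\mathcal F\le R_NT$, with $R_N$ given by Eq. 10 in Methods. An explicit family of equilibrium probes brings $\mathcal F/T$ arbitrarily close to $R_N$ at long times. For the Larmor frequency of spins ½,*

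$$R_N=\frac{12N}{7N+11}\,T_2.\quad\text{(Eq.4)}$$

*For any Hamiltonian parameter of atoms with $d\ge3$,*

$$\lim_{N\to\infty}R_N=\frac{2(d^2-1)}{d^2+1}\;d\,\mathrm{Tr}\,G^2\;T_2.\quad\text{(Eq.5)}$$

Equation 4 passes the Faraday ceiling at $N=3$ and tends to $12/7$ times that ceiling. Table 1 evaluates Eq. 5 for the atoms studied in ref. 2. The Larmor peak of $^{85}$Rb supplies at most $TT_2$, and all its Zeeman and hyperfine lines together supply at most $100\,TT_2$. The optimal probe approaches $2556\,TT_2$.

The gain has two sources. First, $d\,\mathrm{Tr}\,G^2=\sum_{m<n}(g_m-g_n)^2$, where the $g_m$ are the eigenvalues of $G$. This is what Eq. 3 would give if every coherence between eigenstates of $G$ could be watched. Second, the prefactor lies between 1.6 and 2, so the optimum exceeds even that complete classical record.

Part of the gain is available with an ordinary polarimeter. A unitary pulse $W$ applied to every atom leaves $\rho_{eq}$ unchanged. If each of a rapid train of light pulses is preceded by $W$ and followed by $W^\dagger$, the light measures $W^\dagger S_zW$ in place of the electron spin $S_z$. In $^{85}$Rb, with hyperfine states $|F,m\rangle$ quantized along the field, one can choose

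$$2W^\dagger S_zW=\sum_{F,\,m\ne0}|F,m\rangle\langle F,-m|+|3,0\rangle\langle3,0|-|2,0\rangle\langle2,0|,$$

because both sides have the eigenvalues $\pm1$ six times each. The peak at the Larmor frequency $\Omega$ is then replaced by peaks at $2\Omega$, $4\Omega$ and $6\Omega$. By Eq. 2, these carry between 26 and 56 times the information of the original peak, whatever its signal-to-noise ratio. The conversion of hidden coherences by pulses is borrowed from multiple-quantum NMR[12], and pulses have previously been combined with nuclear spin noise detection[13].

The full gain is reached by a probe that exchanges quantum states with the collective degrees of freedom of the atoms. In each short interval, one probe qubit imposes a very small polarization whose sign depends on the state of that qubit. The two signs cancel exactly in the atomic density matrix, while precession builds up a relative phase between them. This construction adapts the perturbation codes of Zhou and Jiang[9], including their use of spin-squeezed qubits[14,15]. The new elements are the restriction to collective operations, the exact preservation of equilibrium, and the evaluation of the resulting many-atom optimum.

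Equations 4 and 5 also show that adding atoms eventually stops helping. To escape this saturation, a collective probe must raise the collective spin power. Let $X_1,\dots,X_D$, with $D=d^2-1$, be traceless Hermitian matrices with $\mathrm{Tr}\,X_aX_b=\delta_{ab}$, and let $C=\sum_a(\sum_iX_a^{(i)})^2$. Any collective probe, in or out of equilibrium, obeys

$$\mathcal F\le\frac{8d\,\mathrm{Tr}\,G^2\,T_2}{N}\int_0^T\Big(\langle C\rangle+\frac{dD}{12}\Big)dt.\quad\text{(Eq.6)}$$

In equilibrium $\langle C\rangle=ND/d$. Information proportional to $N$ requires $\langle C\rangle$ of order $N^2$, as in a macroscopically polarized sample.

The alternative is spatial resolution. Suppose that $N$ stationary spins ½ are divided into $K$ equal cells that the probe can distinguish. The optimal rate is then

$$KR_{N/K}=\frac{12NK}{7N+11K}\,T_2.$$

At $K=N$ this equals $2NT_2/3$, which is also the limit[7,16] for arbitrarily polarized, entangled and driven spins. For individually resolved spins ½, remaining in equilibrium therefore costs nothing. This gives a quantitative form to the advantage of small probe volumes noted in ref. 2.

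Finally, we show that lifetimes need no spatial resolution at all. For weak probing, the information on $\gamma$ grows only as the square root of the signal-to-noise ratio[4], and hence as $\sqrt N$ at fixed coupling per atom. For equilibrium probes,

$$\sup\mathcal F_\gamma=\Big(1-\frac1{d^2}\Big)NTT_2,\quad\text{(Eq.7)}$$

and no experiment on these atoms can do better, even if it drives and addresses each one separately. Entanglement with a reference is known to be optimal for measuring the depolarization of one spin[17]. Equation 7 shows that a single collective reference suffices for all $N$ atoms.

These results are theoretical and refer to Eq. 1, with one parameter unknown at a time. The optimal probes require noiseless memory and arbitrarily fast collective operations, which are beyond present vapor experiments. They preserve the density matrix of the atoms, but not their undisturbed time correlations. Thermal polarization is neglected, which is accurate when it is small compared with $N^{-1/2}$. At 369 K this allows $N\ll6\times10^{13}$ for a 1 MHz splitting, but only $N\ll6\times10^6$ for the $^{85}$Rb hyperfine splitting. The limits therefore apply most directly to small ensembles, such as tightly focused vapors, localized electrons in semiconductors and nanoscale samples of nuclear spins.

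**Methods:**

**Faraday benchmarks.** For a long Gaussian record with spectrum $S$, the information is[3,4] $\mathcal F=(T/2\pi)\int_0^\infty(\partial_\theta\ln S)^2d\omega$. At detuning $\Delta$ from a resolved peak, $S\propto(\Delta^2+q^2\gamma^2)/(\Delta^2+\gamma^2)$. Parseval's theorem gives

$$\int\frac{d\Delta}{2\pi}(\partial_\Delta\ln S)^2=\int dt\,\big(e^{-q\gamma|t|}-e^{-\gamma|t|}\big)^2=\frac{(q-1)^2}{\gamma q(q+1)},$$

which is Eq. 2.

In the same model, each normalized coherence is an independent complex process $dz=-(\gamma+i\omega)z\,dt+\sqrt{2\gamma}\,dw$, with $\langle|dw|^2\rangle=dt$. Its complete history has Fisher information $\int\langle|z|^2\rangle dt/\gamma=T/\gamma$ about $\omega$. The light depends on $\theta$ only through these histories, which gives Eq. 3. We neglect the weak dependence of the line strengths on $\theta$, as is appropriate when $\gamma$ is far below the hyperfine frequency.

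For $^{85}$Rb at low field, the Larmor peak accounts for $\sum_{F,m}(m/6)^2=19/18$ of $\mathrm{Tr}\,S_z^2$. With the pulses, each pair $\pm m$ accounts for ½. The peaks at $2\Omega$, $4\Omega$ and $6\Omega$ thus have relative heights $18/19$, $18/19$ and $9/19$, and the gain is

$$\frac{20\,\phi(18\eta/19)+36\,\phi(9\eta/19)}{\phi(\eta)}.$$

Since $\phi$ increases and $\phi/\eta^2$ decreases, this lies between $9396/361>26$ and 56.

**Collective variables.** No Gaussian approximation is made from here on. The Heisenberg form of Eq. 1 is

$$\mathcal L^\dagger O=i\sum_i[h_i,O]+\mathcal J(O)-\nu O,\qquad\mathcal J(O)=\frac\gamma d\sum_{i,a}X_a^{(i)}OX_a^{(i)},\qquad\nu=\frac{N\gamma D}{d^2}.$$

By Schur-Weyl duality[18], the atomic state space is $\bigoplus_\lambda V_\lambda\otimes M_\lambda$. Here $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ is a partition of $N$, $V_\lambda$ is an irreducible representation of $U(d)$, and permutations act on $M_\lambda$. Permutation-invariant operators have the form $\bigoplus_\lambda O_\lambda\otimes1$. With $\ell_r=\lambda_r+d-r$, whose mean is $\bar\ell$,

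$$\dim V_\lambda\propto\prod_{r<s}(\ell_r-\ell_s),\qquad\dim M_\lambda=\frac{N!\prod_{r<s}(\ell_r-\ell_s)}{\prod_r\ell_r!},\qquad C+\frac{dD}{12}=\sum_r(\ell_r-\bar\ell)^2.$$

In equilibrium, $\lambda$ has probability $\pi_\lambda=\dim V_\lambda\dim M_\lambda/d^N$. Averages within $V_\lambda$ are given by the normalized trace $\tau$.

Let $\mu$ be $\lambda$ with its $r$th entry lowered by one, allowing $\mu_d=-1$. Values of $r$ for which $\mu$ is not non-increasing are omitted. Let $K_{\lambda\mu}:V_\lambda\to V_\mu\otimes\mathbb C^d$ be the Clebsch-Gordan isometry, and for any $d\times d$ matrix $A$ define

$$Q_r(A)=\frac{\dim V_\mu}{\dim V_\lambda}K_{\lambda\mu}^\dagger(1\otimes A)K_{\lambda\mu}.$$

The array $P_r$ with entries $Q_r(|a\rangle\langle b|)$ is the projector onto $V_\mu$ in $V_\lambda\otimes(\mathbb C^d)^*$, a space that contains each such $V_\mu$ once and nothing else. Hence $\sum_rP_r=1$, and every $U(d)$-covariant linear map from matrices to operators on $V_\lambda$ is a combination of the $Q_r$.

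Separating the last atom splits $M_\lambda$ into the spaces $M_\mu$, which occupy the fractions $p_r=\ell_r\dim V_\mu/(N\dim V_\lambda)$. A symmetric sum over atoms equals $N$ times its last term, averaged over $M_\lambda$. On $V_\lambda$ we therefore have

$$\sum_rQ_r(A)=\mathrm{Tr}\,A,\qquad\sum_iA^{(i)}=\sum_r\ell_rQ_r(A),\quad\text{(Eq.8)}$$

which is a form of Green's characteristic identity[19]. The same averaging gives $\mathcal J(O)_\lambda=\sum_{s,r,a}L^{sr}(X_a)^\dagger O_{\lambda'}L^{sr}(X_a)$, where $\lambda'$ is $\mu$ with its $s$th entry raised by one and

$$L^{sr}(A)=\sqrt{N\gamma p_r/d}\;K_{\lambda'\mu}^\dagger(1\otimes A)K_{\lambda\mu}.\quad\text{(Eq.9)}$$

For spins ½ this reduction is due to Chase and Geremia[20].

For fixed $\lambda$, mix the operators $L^{sr}(X_a)$ with a common target $\lambda'$ unitarily, and discard zeros. This gives a list $L_k$ with $\tau(L_k^\dagger L_l)=n_k\delta_{kl}$ and $n_k>0$. Covariance gives $\tau(L_k)=0$. Products and traces between mismatched sectors are understood to vanish.

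Put $H=\sum_iG^{(i)}$. For traceless Hermitian $B$ on $V_\lambda$, let $\beta_{kl}=\tau(BL_k^\dagger L_l)$ and define

$$\mathcal N(B)=4\sum_k|\tau(BL_k)|^2+\sum_{k,l}\frac{2|\beta_{kl}|^2}{n_k+n_l},$$

$$f_\lambda=\max_B\,[4\tau(BH)-\mathcal N(B)],\qquad R_N=\sum_\lambda\pi_\lambda f_\lambda.\quad\text{(Eq.10)}$$

The form $\mathcal N$ is that of ref. 9, applied to the reduced operators of Eq. 9. The maximum is finite, as shown below. Because $\mathcal N$ and $\tau$ are $U(d)$-invariant, the maximizer of least norm depends linearly and covariantly on $G$. It therefore has the form $B=\sum_ry_rQ_r(G)$, and by Eq. 8 we may take $\sum_ry_r=0$.

**Upper bound.** The Fisher information of any final measurement is at most the supremum of $2\partial_\theta\langle O\rangle-\langle O^2\rangle$ over bounded Hermitian probe operators $O$. Propagate such an $O$ backwards in time at $\theta_0$. The resulting operator $O_t$ is permutation-invariant. With $\rho_t$ the joint state of atoms and probe, define

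$$\varphi(t)=2\,\mathrm{Tr}(O_t\,\partial_\theta\rho_t)-\mathrm{Tr}(O_t^2\rho_t).$$

Initially $\varphi\le0$. A probe operation $\Lambda$ cannot increase $\varphi$, because $\Lambda^\dagger(O^2)\ge(\Lambda^\dagger O)^2$. Between operations, differentiation gives (compare ref. 10)

$$\dot\varphi=\langle2i[H,O_t]-\mathcal D(O_t)\rangle,\qquad\mathcal D(O)=\mathcal L^\dagger(O^2)-\{O,\mathcal L^\dagger O\}.$$

In sector $\lambda$, $\mathcal D(O)=\sum_k\delta_k^\dagger\delta_k$, where $\delta_k=O_{\lambda'}L_k-L_kO_\lambda$.

Following refs 7 and 8, suppose that on $V_\lambda$

$$H=\text{const}+\sum_k(\bar u_kL_k+u_kL_k^\dagger)+\sum_{k,l}w_{kl}L_k^\dagger L_l.\quad\text{(Eq.11)}$$

Here $w$ is Hermitian and connects only equal targets, and $u_k=0$ unless the target is $\lambda$. Set $Z_k=u_k+\sum_lw_{kl}L_l$. Then $[O,H]=\sum_k(Z_k^\dagger\delta_k-\delta_k^\dagger Z_k)$, and expanding $\sum_k(\delta_k-2iZ_k)^\dagger(\delta_k-2iZ_k)\ge0$ gives

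$$2i[H,O]-\mathcal D(O)\le4\sum_kZ_k^\dagger Z_k.\quad\text{(Eq.12)}$$

The right side acts on the atoms alone.

A decomposition of this kind always exists. In Eq. 9, replace the $X_a$ by all the matrices $|a\rangle\langle b|$ in the eigenbasis of $G$. Up to unitary mixing, this only adds multiples of the identity to the list, which leaves $\mathcal D$ and the derivation of Eq. 12 unchanged. The new operators obey

$$\sum_{s,a}L^{sr}(|a\rangle\langle b|)^\dagger L^{sr}(|a\rangle\langle b|)=\gamma\ell_rQ_r(|b\rangle\langle b|).$$

Since $G$ is traceless, Eq. 8 gives $H=\sum_{r<d}(\ell_r-\ell_d)Q_r(G)$. We may thus take $u=0$ and $w$ diagonal, with entries $g_b(\ell_r-\ell_d)/(\gamma\ell_r)$ for $r<d$ and zero for $r=d$. Then

$$4\sum_kZ_k^\dagger Z_k=\frac4\gamma\sum_{r<d}\frac{(\ell_r-\ell_d)^2}{\ell_r}Q_r(G^2)\le\frac{4(\ell_1-\ell_d)^2}{\gamma\ell_1}\mathrm{Tr}\,G^2\le\frac{8d\,\mathrm{Tr}\,G^2}{\gamma N}\Big(C+\frac{dD}{12}\Big).\quad\text{(Eq.13)}$$

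The last step uses $\ell_1\ge N/d$ and $(\ell_1-\ell_d)^2\le2\sum_r(\ell_r-\bar\ell)^2$. Integrating $\dot\varphi$ proves Eq. 6.

Now return to the orthogonal list. The equilibrium average of the right side of Eq. 12 is four times the squared norm

$$\sum_k|u_k|^2+\tfrac12\sum_{k,l}(n_k+n_l)|w_{kl}|^2.$$

Equation 11 is equivalent to requiring, for all traceless Hermitian $B$,

$$\tau(BH)=2\,\mathrm{Re}\sum_k\bar u_k\tau(BL_k)+\sum_{k,l}w_{kl}\beta_{kl}.$$

As a linear functional of $(u,w)$, the right side has squared dual norm $\mathcal N(B)$. The smallest solution of these consistent linear constraints therefore has squared norm $\max_B\tau(BH)^2/\mathcal N(B)=f_\lambda/4$. Hence $\dot\varphi\le R_N$, and $\mathcal F\le R_NT$.

**An observable that saturates the bound.** Fix $\lambda$ and a traceless Hermitian $B$. Let $\Phi$ be a maximally entangled state of $V_\lambda$ and a reference. The vectors $\Phi$ and $e_k=L_k\Phi$ are mutually orthogonal, with $\|e_k\|^2=n_k$. Define $O$ on their span by

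$$O\Phi=-iB\Phi,\qquad\langle\Phi|Oe_k\rangle=i\tau(BL_k),\qquad\langle e_l|Oe_k\rangle=i\beta_{lk}\frac{n_l-n_k}{n_l+n_k},$$

and let $Oe_k$ and $L_kO\Phi$ have the same component outside the span. These matrix elements are Hermitian and respect the sectors, so $O$ extends to a block-diagonal Hermitian operator.

The vector $\delta_k\Phi=Oe_k+iL_kB\Phi$ lies in the span. Its overlap with $\Phi$ is $2i\tau(BL_k)$, and its overlap with $e_l$ is $2in_l\beta_{lk}/(n_l+n_k)$. In the state $\Phi$ it follows that

$$\langle\mathcal D(O)\rangle=\mathcal N(B),\qquad\langle i[H,O]\rangle=2\tau(BH).\quad\text{(Eq.14)}$$

For the maximizer in Eq. 10, both quantities equal $f_\lambda$. Comparison with Eq. 12 also shows that $f_\lambda$ is at most the right side of Eq. 13.

**The optimal probe.** Divide $T$ into $M$ steps of length $\delta t$, and assign one probe qubit to each step. Prepare the qubits in a permutation-symmetric state with

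$$\langle\sigma_y\rangle=\langle\sigma_z\rangle=0,\qquad\langle\sigma_y^{(k)}\sigma_y^{(l)}\rangle=-\frac{1-\xi}{M-1}\quad(k\ne l),$$

such that $\langle\sigma_x\rangle\to1$ and $\xi\to0$ as $M\to\infty$. One-axis-twisted squeezed states have these properties[14]. Each step proceeds as follows.

1. Measure $\lambda$, and select the maximizing $B$ and its observable $O$.
2. Controlled on $\sigma_z=\pm1$, prepare a register and its reference in $\psi_\pm=(1\mp2\epsilon B)^{1/2}\Phi$, with $\epsilon$ small.
3. Exchange the register with the factor $V_\lambda$ of the atoms, and wait for $\delta t$. The next step measures $\lambda'$, and its exchange returns the evolved factor to the probe. After the last step, a maximally mixed register is used for this exchange.
4. Apply $e^{i\epsilon O\sigma_z}$ to the returned factor, its reference and the qubit. Keep only the qubit.

Every operation on the atoms is permutation-invariant. By $U(d)$ covariance and Schur's lemma, the probability $P_{\lambda\lambda'}$ of a change of sector is independent of $\theta$ and of the state in $V_\lambda$. The labels thus form a stationary Markov chain that is independent of the qubits. Given $\lambda$, the state inserted into the atoms is an equal mixture of $(1\mp2\epsilon B)/\dim V_\lambda$, which is maximally mixed. Permutation symmetry keeps $M_\lambda$ maximally mixed as well. The atoms therefore remain exactly in $\rho_{eq}$, for every $\theta$.

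Let $\mathcal E=e^{\mathcal L\delta t}$, and let $\Pi_{\lambda'}$ project onto a sector. Given the labels, the coherence of the qubit is multiplied by $z_{\lambda\lambda'}/P_{\lambda\lambda'}$, where

$$z_{\lambda\lambda'}=\mathrm{Tr}\big[\Pi_{\lambda'}e^{2i\epsilon O}\,\mathcal E(|\psi_+\rangle\langle\psi_-|)\big].$$

We have $\psi_\pm=e^{\mp i\epsilon O}\Phi+\epsilon^2\chi+\mathcal O(\epsilon^3)$, with the same $\chi$ for both signs. Normalization gives $\mathrm{Re}\langle\Phi|\chi\rangle=0$, so $\chi$ drops out of the sum over $\lambda'$ at second order:

$$\sum_{\lambda'}z_{\lambda\lambda'}=1+2i\epsilon m_\lambda-2\epsilon^2v_\lambda+\mathcal O(\epsilon^3),$$

$$m_\lambda=\langle\mathcal E^\dagger O\rangle_\Phi,\qquad v_\lambda=\langle\mathcal E^\dagger(O^2)-\{O,\mathcal E^\dagger O\}+O^2\rangle_\Phi.$$

By Eq. 14, both $\partial_\theta m_\lambda$ and $v_\lambda$ equal $f_\lambda\delta t+\mathcal O(\delta t^2)$. Let $\bar m$ and $\bar v$ denote the averages of $m_\lambda$ and $v_\lambda$ over $\pi_\lambda$.

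Rotate each qubit to cancel the known phase of $z_{\lambda\lambda'}(\theta_0)$, and then measure $\Sigma=\sum_k\sigma_y^{(k)}$. This phase and $\partial_\theta z_{\lambda\lambda'}$ are both $\mathcal O(\epsilon)$, so

$$|\partial_\theta\langle\Sigma\rangle|=M\langle\sigma_x\rangle\,[2\epsilon\,\partial_\theta\bar m+\mathcal O(\epsilon^2)].$$

At $\theta_0$, the transverse components of qubit $k$ shrink by a label-dependent factor $\zeta_k\in[0,1]$. Its mean is $\bar\zeta=\sum\pi_\lambda|z_{\lambda\lambda'}|\ge1-2\epsilon^2\bar v+\mathcal O(\epsilon^3)$. Whatever the correlations between steps, Jensen's inequality shows that the mean of $\sum_{k\ne l}\zeta_k\zeta_l$ is at least $M^2\bar\zeta^2-M$. Hence

$$\mathrm{Var}\,\Sigma\le M-\frac{1-\xi}{M-1}(M^2\bar\zeta^2-M)\le M[4\epsilon^2\bar v+\mathcal O(\epsilon^3)]+o(M).$$

Now use $\mathcal F\ge(\partial_\theta\langle\Sigma\rangle)^2/\mathrm{Var}\,\Sigma$. Letting $M\to\infty$ and then $\epsilon\to0$ gives a rate of at least $(\partial_\theta\bar m)^2/(\bar v\,\delta t)=R_N+\mathcal O(\delta t)$. Letting $\delta t\to0$ completes the proof of attainability.

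**Spins ½.** The sectors are labeled by the total spin $j$. Put $x=j(j+1)$ and $H=J_x$. Covariance gives $B\propto J_x$. For $j>0$, each target $j'=j,j\pm1$ has one vector of operators $L_a$, with $\sum_aL_a^\dagger L_a=\nu_{j'}$ and $n_a=\nu_{j'}/3$. For $s\ne r$, Eq. 9 gives the total rate $\gamma\ell_r\dim V_{\lambda'}/(d\dim V_\lambda)$. Thus

$$\nu_{j+1}=\gamma\frac{(N/2-j)(2j+3)}{2(2j+1)},\qquad\nu_{j-1}=\gamma\frac{(N/2+j+1)(2j-1)}{2(2j+1)},\qquad\nu_j=\gamma\frac{N+2}4,$$

where the last value follows because the three rates sum to $3N\gamma/4$.

The vector property $[J_c,L_a]=i\varepsilon_{cab}L_b$ gives the Landé relation

$$\sum_aL_a^\dagger J_cL_a=\nu_{j'}\frac{x+x'-2}{2x}J_c,\qquad x'=j'(j'+1).$$

It also shows that the left side equals $\nu_{j'}J_c+i\varepsilon_{cab}L_a^\dagger L_b$. By rotational invariance $\tau(J_cL_a^\dagger L_b)$ is proportional to $\varepsilon_{abc}$. Comparing the two expressions, with $\tau(J_x^2)=x/3$, yields

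$$\tau(J_cL_a^\dagger L_b)=i\varepsilon_{abc}\,\nu_{j'}\frac{x-x'+2}{12}.$$

For $j'=j$ we have $L_a=\sqrt{\nu_j/x}\,J_a$. Therefore

$$\mathcal N(J_x)=\frac{4x\nu_j}9+\frac{\nu_j+j^2\nu_{j+1}+(j+1)^2\nu_{j-1}}6=\gamma x\Big(\frac{N+2}9+\frac{N+1}{12}\Big).$$

It follows that $f_j=4(x/3)^2/\mathcal N(J_x)=16x/[\gamma(7N+11)]$, which also holds at $j=0$. The equilibrium mean of $x$ is $3N/4$, and Eq. 4 follows.

For $K$ cells, both $H$ and $\mathcal D$ are sums over cells. Applying Eq. 12 to each cell, with the others counted as part of the probe, bounds the rate by $KR_{N/K}$. Independent probes attain this value.

For a single spin, $L_a=\sqrt\gamma\,\sigma_a/2$, and Eq. 11 is solved by $u_x=1/(3\sqrt\gamma)$ and $w_{zy}=-w_{yz}=i/(3\gamma)$. The right side of Eq. 12 is then the number $2/(3\gamma)$. The limit $2NT_2/3$ consequently holds for every state and every control.

**Lifetimes.** The relaxation in Eq. 1 is equivalent to applying each of the $d^2-1$ nontrivial generalized Pauli operators to each atom at the Poisson rate $\gamma/d^2$. Given the list of these events, no outcome depends on $\gamma$. By this classical-simulation argument[16], every experiment has $\mathcal F_\gamma\le\nu T/\gamma^2$, the information in the total count.

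To attain this value, run the probe above with $\epsilon=0$, and test whether each returned pair is still in $\Phi$. Since $\tau(L_k)=0$, the test fails with probability $\nu\,\delta t+\mathcal O(\delta t^2)$ in every sector. Conditional on the past, each step therefore supplies at least $\nu\,\delta t/\gamma^2+\mathcal O(\delta t^2)$. The chain rule for Fisher information gives Eq. 7 as $\delta t\to0$.

**Supplementary Information** containing the proof of Eq. 5 follows Table 1.

**References**

1. Aleksandrov, E. B. & Zapasskii, V. S. *Sov. Phys. JETP* **54**, 64 (1981).
2. Crooker, S. A., Rickel, D. G., Balatsky, A. V. & Smith, D. L. *Nature* **431**, 49 (2004).
3. Lucivero, V. G., Dimic, A., Kong, J., Jiménez-Martínez, R. & Mitchell, M. W. *Phys. Rev. A* **95**, 041803(R) (2017).
4. Ng, S. *et al.* *Phys. Rev. A* **93**, 042121 (2016).
5. Sinitsyn, N. A. & Pershin, Y. V. *Rep. Prog. Phys.* **79**, 106501 (2016).
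6. Lucivero, V. G., Jiménez-Martínez, R., Kong, J. & Mitchell, M. W. *Phys. Rev. A* **93**, 053802 (2016).
7. Demkowicz-Dobrzański, R., Czajkowski, J. & Sekatski, P. *Phys. Rev. X* **7**, 041009 (2017).
8. Zhou, S., Zhang, M., Preskill, J. & Jiang, L. *Nat. Commun.* **9**, 78 (2018).
9. Zhou, S. & Jiang, L. *Phys. Rev. Research* **2**, 013235 (2020).
10. Wan, K. & Lasenby, R. *Phys. Rev. Research* **4**, 033092 (2022).
11. Cohen, D., Gefen, T., Ortiz, L. & Retzker, A. *npj Quantum Inf.* **6**, 83 (2020).
12. Ernst, R. R., Bodenhausen, G. & Wokaun, A. *Principles of Nuclear Magnetic Resonance in One and Two Dimensions* (Clarendon, 1987).
13. Chandra, K., Schlagnitweit, J., Wohlschlager, C., Jerschow, A. & Müller, N. *J. Phys. Chem. Lett.* **4**, 3853 (2013).
14. Kitagawa, M. & Ueda, M. *Phys. Rev. A* **47**, 5138 (1993).
15. Ulam-Orgikh, D. & Kitagawa, M. *Phys. Rev. A* **64**, 052106 (2001).
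16. Demkowicz-Dobrzański, R., Kołodyński, J. & Guţă, M. *Nat. Commun.* **3**, 1063 (2012).
17. Fujiwara, A. *Phys. Rev. A* **63**, 042304 (2001).
18. Fulton, W. & Harris, J. *Representation Theory* (Springer, 1991).
19. Green, H. S. *J. Math. Phys.* **12**, 2106 (1971).
20. Chase, B. A. & Geremia, J. M. *Phys. Rev. A* **78**, 052101 (2008).
21. Kuperberg, G. *Methods Appl. Anal.* **9**, 99 (2002).

**Table 1** Fisher information for unpolarized alkali atoms, in units of $TT_2$. The Hamiltonian is $h=\omega_{hf}\,\mathbf I\cdot\mathbf S/(I+\frac12)+(2I+1)\Omega S_x+\omega_II_x$, and $d=2(2I+1)$. The Faraday ceiling is Eq. 3, summed over all $\Delta m=\pm1$ lines within and between the hyperfine levels $F=I\pm\frac12$. It uses the low-field level shifts $\pm m\Omega+m\omega_I[1\mp1/(2I+1)]$. The optimum is Eq. 5.

| Atom | Parameter | Faraday ceiling | $d\,\mathrm{Tr}\,G^2$ | Optimum | Gain |
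|---|---|---|---|---|---|
| $^{85}$Rb ($I=5/2$) | $\Omega$ (g-factor) | 100 | 1296 | 2556 | 25.6 |
| | $\omega_{hf}$ (hyperfine splitting) | 10 | 35 | 69.0 | 6.9 |
| | $\omega_I$ (nuclear moment) | 18.8 | 420 | 828 | 44.1 |
| $^{87}$Rb, $^{39}$K ($I=3/2$) | $\Omega$ | 28 | 256 | 496 | 17.7 |
| | $\omega_{hf}$ | 6 | 15 | 29.1 | 4.8 |
| | $\omega_I$ | 9.75 | 80 | 155 | 15.9 |

**Supplementary Note** The limit of many atoms.

Put $x_r=(\ell_r-\bar\ell)/\sqrt N$. Under $\pi_\lambda$, the vector $\mathbf x$ converges in distribution to the ordered eigenvalues of a traceless matrix from the Gaussian unitary ensemble[21]. These eigenvalues are almost surely distinct. We first evaluate $f_\lambda$ along any sequence of sectors for which $\mathbf x$ converges to a vector with distinct entries, and then average.

**a**, *Collective operators become classical.* Let $E$ be the array with entries $E_{ab}=\sum_i|a\rangle\langle b|^{(i)}$. By Eq. 8,

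$$\hat E=(E-\bar\ell)/\sqrt N=\sum_rx_rP_r.$$

The entries of $\hat E$ are bounded, and their commutators are $\mathcal O(N^{-1/2})$. Any limit point of their $\tau$-moments therefore describes an ordinary random Hermitian matrix, whose distribution is invariant under unitary conjugation.

Each $P_r=\prod_{s\ne r}(\hat E-x_s)/(x_r-x_s)$ is a polynomial in $\hat E$ with convergent coefficients. Its diagonal entries sum to $\dim V_\mu/\dim V_\lambda$, which tends to 1. The limiting projectors thus have rank one, and this fixes the distribution uniquely. Jointly in all moments,

$$Q_r(A)\to\langle u_r|A|u_r\rangle,$$

where the $u_r$ are the columns of a Haar-distributed unitary $U$. Also $p_r\to1/d$.

**b**, *Relaxation operators.* Put $c^2=N\gamma/d^2$ and $t(A,Y)=\mathrm{Tr}(AUYU^\dagger)$. For $s\ne r$, Eq. 9 gives

$$L^{sr}(X_a)^\dagger L^{sr}(X_b)=\frac{N\gamma p_r}{d}K_{\lambda\mu}^\dagger(1\otimes X_a)\,\bar P_s\,(1\otimes X_b)K_{\lambda\mu},$$

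where $\bar P_s$ projects onto $V_{\lambda'}$ in $V_\mu\otimes\mathbb C^d$. It is the spectral projector of $\sum_{a,b}E^\mu_{ab}\otimes|b\rangle\langle a|$ for the eigenvalue $\mu_s+1-s=\ell_s+\mathcal O(1)$. Hence it too is a polynomial in the entries of $\hat E^\mu$ with convergent coefficients. The intertwining relation

$$(E^\mu_{ab}\otimes1)K_{\lambda\mu}=K_{\lambda\mu}E^\lambda_{ab}-(1\otimes|a\rangle\langle b|)K_{\lambda\mu}$$

moves each rescaled entry through $K_{\lambda\mu}$ with an error $\mathcal O(N^{-1/2})$. By part **a**,

$$c^{-2}L^{sr}(X_a)^\dagger L^{sr}(X_b)\to\langle u_r|X_a|u_s\rangle\langle u_s|X_b|u_r\rangle.$$

For $s=r$ we have $L^{rr}(X_a)=\alpha_rQ_r(X_a)$, with $\alpha_r/c\to1$. By Eq. 8, the combination with coefficients $1/\alpha_r$ vanishes exactly. We remove it by an orthogonal rotation of the index $r$. The remaining $d-1$ combinations, divided by $c$, tend to $t(X_a,Y_k)$, where the $Y_k$ form an orthonormal basis of traceless diagonal matrices.

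Adjoin the matrices $|r\rangle\langle s|$ with $r\ne s$, so that the $Y_k$ form an orthonormal basis of all traceless matrices. In every trace that enters $\mathcal N$, the relaxation operators may then be replaced asymptotically by the $D^2$ functions $c\,t(X_a,Y_k)$. Likewise $B=\sum_ry_rQ_r(G)$ becomes $t(G,Y)$, with $Y=\mathrm{diag}(\mathbf y)$. Terms with mismatched targets vanish in the limiting expressions too, as is seen by averaging over the phases of the $u_r$.

**c**, *Haar averages.* The functions $t$ are matrix elements of the adjoint representation. For traceless arguments, Schur orthogonality gives

$$\langle t(A,Y)\,t(A',Y')\rangle=\mathrm{Tr}(AA')\,\mathrm{Tr}(YY')/D.$$

It follows that

$$\frac{\tau(BH)}{\sqrt N}\to\frac{\mathrm{Tr}\,G^2\;\mathbf x\cdot\mathbf y}{D},\qquad c^{-2}\sum_k|\tau(BL_k)|^2\to\frac{\mathrm{Tr}\,G^2\,|\mathbf y|^2}{D^2}.$$

The Gram matrix $n$ of the relaxation operators, divided by $c^2$, tends to $1/D$ times the identity. The second term of $\mathcal N$ is $2\,\mathrm{Tr}(\beta\beta')$, where $\beta'$ solves $n\beta'+\beta'n=\beta$. This expression is continuous at a nonsingular $n$, so we may pass to the limit in it.

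The Haar average of three copies of the adjoint representation is the projector onto its invariant three-index tensors. There are $\kappa$ of these. For $d=2$, $\kappa=1$, and the tensor is the antisymmetric form $i\,\mathrm{Tr}(A_1[A_2,A_3])$. For $d\ge3$, $\kappa=2$, because the symmetric form $\mathrm{Tr}(A_1\{A_2,A_3\})$ is also nonzero. Call the normalized tensors $\Theta_\alpha$. Schur's lemma and their opposite symmetries give

$$\sum_{a,b}\Theta_\alpha(G,X_a,X_b)\,\Theta_{\alpha'}(G,X_a,X_b)=\delta_{\alpha\alpha'}\,\mathrm{Tr}\,G^2/D,$$

and the same holds with $Y$ in place of $G$. Therefore

$$\sum_{a,b,k,l}\big|\langle t(G,Y)\,\overline{t(X_a,Y_k)}\,t(X_b,Y_l)\rangle\big|^2=\kappa\,\frac{\mathrm{Tr}\,G^2\,|\mathbf y|^2}{D^2}.$$

Adding the two terms of $\mathcal N$ gives

$$c^{-2}\mathcal N(B)\to(4+\kappa D)\,\frac{\mathrm{Tr}\,G^2\,|\mathbf y|^2}{D^2}.$$

For $G\ne0$ this limit is positive definite on the finite-dimensional space $\sum_ry_r=0$. The maxima in Eq. 10 thus converge:

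$$f_\lambda\to\frac{4d^2\,\mathrm{Tr}\,G^2}{\gamma(4+\kappa D)}\,|\mathbf x|^2.$$

**d**, *Average over sectors.* We have exactly $|\mathbf x|^2=(C+dD/12)/N$, whose mean tends to $D/d$. Its second moment is bounded in $N$, because fourth moments of sums of $N$ independent, bounded, centered operators are $\mathcal O(N^2)$. By Eqs 12-14, $f_\lambda\le8d\,\mathrm{Tr}\,G^2|\mathbf x|^2/\gamma$ in every sector. The $f_\lambda$ are therefore uniformly integrable, and the limit commutes with the average:

$$\lim_{N\to\infty}R_N=\frac{4D}{4+\kappa D}\;\frac{d\,\mathrm{Tr}\,G^2}{\gamma}.$$

For $\kappa=2$ this is Eq. 5. For $d=2$, with $\kappa=1$ and $\mathrm{Tr}\,G^2=\frac12$, it gives $12T_2/7$, in agreement with the separate calculation of Eq. 4.
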